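\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Divergent and uniformly convergent homotopy series\\ for the Li\'enard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homotopy series for limit cycles of Li\'enard equations are studied. For the van der Pol
oscillator with large damping, the standard series for the amplitude and the frequency are proved to
diverge for every real value of the auxiliary parameter $h\neq0$. Another homotopy is proved to
converge to both quantities, with error bounds that are uniform over all positive values of the
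damping. Both results come from the continuation of the cycle to complex damping, which also reveals
infinitely many square-root branch points.
\end{abstract}

\section{Introduction}

Self-sustained oscillations are often modelled by the Li\'enard equation
\begin{equation}\label{lie}
\ddot x+\epsilon f(x)\dot x+x=0,\qquad \epsilon>0 .
\end{equation}
In the van der Pol case, $f(x)=x^2-1$, there is exactly one limit cycle, and it is symmetric and
hyperbolic \cite{cherkas}. Its amplitude $a$ and frequency $\omega$ have convergent
Poincar\'e--Lindstedt expansions for small $\epsilon$, and asymptotic expansions for large real
$\epsilon$ \cite{dorod,cartwright}. The Lindstedt series have been computed to high order
\cite{ag,dga,suetin,abf}. These computations locate one conjugate pair of square-root branch points
in the $\epsilon^2$-plane, of modulus about $3.42$. They also give accurate resummations, whose
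convergence for all $\epsilon$ rests on numerical evidence. Liu and Zhuang \cite{lz}, who use a
truncation of a related transformed series to prove that $a>2$, point out that its global
convergence is not established.

A different approach is the \emph{homotopy analysis method} (HAM). Liao \cite{liao1,liao2} proposed
it for self-excited oscillations, and Abbasbandy, L\'opez and L\'opez-Ruiz \cite{all} applied it to
(\ref{lie}). It produces series for $a$ and $\omega$ containing a free parameter $h$. In \cite{all}
the range of accuracy of the tenth-order sums is seen to grow as $h\to0^-$, and the method is
presented as valid for arbitrary $\epsilon$. Convergence is assumed there. Another version of the
HAM gives good low-order formulas for $a$, with constants fitted to numerical data \cite{lal}.
Conditional convergence criteria are given in \cite{turk}, and the relation of $h$ to the Euler
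transform and to re-expansion of Taylor series is discussed in \cite{liao3,liu}.

In this paper we decide whether the series of \cite{liao2,all} can be made to converge for arbitrary
$\epsilon$. For the van der Pol equation we prove the following.
\begin{itemize}
\item For all large $\epsilon$, both series diverge for every real $h\ne0$ (Theorem \ref{thdiv}).
\item A different homotopy, with a small parameter $\beta$ independent of $\epsilon$, has
$M$th-order errors $O(M^{-4\beta/3})$ for $a$ and $O(M^{-\beta})$ for $\omega$, uniformly on
$0<\epsilon<\infty$. Its convergence is geometric for each $\epsilon$ (Theorem \ref{thunif}).
\item The functions $a$ and $\omega$ are holomorphic in $\epsilon^2$ near infinity in the right
half-plane. Just outside it they have infinitely many branch points, which we locate asymptotically
(Theorem \ref{thbranch}).
\end{itemize}
To our knowledge these three results are new. The two homotopies are treated for general $f$ in
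Section 2. The complex continuation is carried out in Section 3. Section 4 returns to the examples
of \cite{all}, and conclusions are drawn in Section 5.

\section{Two homotopies applied to Li\'enard equations}

Let $f$ be a real polynomial and let $a_0>0$ be a simple zero of
\[
\mathcal M(a)=\frac1\pi\int_0^{2\pi}f(a\cos\tau)\sin^2\tau\,d\tau .
\]
We keep $\epsilon$ fixed and write $\mu$ for a variable damping parameter. With $\tau=\omega t$ and
$x=au(\tau)$, a cycle is a $2\pi$-periodic solution of
\begin{equation}\label{per}
\omega^2u''+\mu\omega f(au)u'+u=0,\qquad u(0)=1,\quad u'(0)=0 .
\end{equation}
By Poincar\'e's theorem \cite[Ch.~14]{cl}, (\ref{per}) has a unique solution $(u,a,\omega)$ that is
holomorphic near $\mu=0$ and equals $(\cos\tau,a_0,1)$ at $\mu=0$. The symmetry
$(\tau,\mu)\to(-\tau,-\mu)$ shows that $a$ and $\omega$ are even. We regard them as functions of
$\mu$ or of $\nu=\mu^2$, as convenient.

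The zero-order deformation equation of \cite{all} is
\begin{equation}\label{zod}
(1-p)(\phi''+\phi)=hp\,\big[\Omega^2\phi''+\epsilon\Omega f(A\phi)\phi'+\phi\big],
\qquad \phi(0)=1,\quad\phi'(0)=0 ,
\end{equation}
with real $h\neq0$. It is solved by formal series $\phi=\sum u_m(\tau)p^m$, $A=\sum a_mp^m$,
$\Omega=\sum\omega_mp^m$, where $u_0=\cos\tau$, $\omega_0=1$ and each $u_m$ is $2\pi$-periodic. The
approximations $A_M$ and $\Omega_M$ are the sums over $m\le M$ at $p=1$. The formal solution is
unique. Indeed, for $m\ge1$, order $p^m$ determines $u_m$. Then $\omega_m$ and $a_m$ enter the two
non-secularity conditions at order $p^{m+1}$ through the terms $-2\omega_m$ and
$-\epsilon\mathcal M'(a_0)a_m$.

Equation (\ref{zod}) can be solved exactly in terms of (\ref{per}). Introduce $s$ by
\begin{equation}\label{sp}
s=\frac{-hp}{1-p-hp},\qquad\text{that is,}\qquad \frac1p=1-h\Big(\frac1s-1\Big).
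\end{equation}

\begin{proposition}\label{exact}
There is a function $\mu(s)=\epsilon s+O(s^2)$, holomorphic near $0$ and independent of $h$, such
that for small $p$
\begin{equation}\label{ids}
\phi=u(\,\cdot\,;\mu),\qquad A=a(\mu),\qquad 1-s+s\Omega^2=\omega(\mu)^2,\qquad
\epsilon s\Omega=\mu\,\omega(\mu).
\end{equation}
If $-2<h<0$, the three series converge at $p=1$ to the cycle for all sufficiently small $\epsilon$.
\end{proposition}

\begin{proof}
Division by $1-p-hp$ turns (\ref{zod}) into
\[
(1-s+s\Omega^2)\phi''+\epsilon s\Omega f(A\phi)\phi'+\phi=0 ,
\]
so it suffices to satisfy (\ref{ids}). Write $\omega^2=1+\nu J(\nu)$, $\mu=\epsilon s\vartheta$ and
$\Omega=\vartheta\omega$. The remaining condition is
\[
\vartheta^2\big[1+\nu J(\nu)-\epsilon^2sJ(\nu)\big]=1,\qquad \nu=\epsilon^2s^2\vartheta^2 .
\]
The implicit function theorem gives a solution $\vartheta$ near $1$ whenever $\epsilon s$ and
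$\epsilon^2s$ are small. This proves (\ref{ids}). If $-2<h<0$, then $s$ is bounded on a disc
$|p|\le r$ with $r>1$. For small $\epsilon$ the solution is therefore holomorphic on this disc, and
$\vartheta=1$ at $s=p=1$.
\end{proof}

As a check, the van der Pol expansions $a=2+\nu/96+\cdots$ and $\omega^2=1-\nu/8+\cdots$ give
$A=2+\epsilon^2s^2/96-\epsilon^4s^3/768+O(s^4)$. This reproduces the formulas for $A_2$ and $A_3$ in
\cite{all}.

Eliminating $\Omega$ from (\ref{ids}) gives $s^2-(1-\omega^2)s=\nu\omega^2/\epsilon^2$. For small
$\nu>0$, the values $\mu=\pm\sqrt\nu$ thus correspond to
\begin{equation}\label{spm}
s_\pm(\nu)=\tfrac12\Big[1-\omega^2\pm\sqrt{(1-\omega^2)^2+4\nu\omega^2/\epsilon^2}\,\Big].
\end{equation}
Consider a path starting at a small $\nu>0$, along which $a$, $\omega^2$ and $s=s_+$ (or $s=s_-$)
continue holomorphically and (\ref{sp}) gives $|p|<1$. By the identity theorem, along this path
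\begin{align}
&a=A(p) &&\text{if $\textstyle\sum a_mp^m$ converges for $|p|<1$,}\label{contA}\\
&\omega^2=1-s+s\Omega(p)^2,\quad \nu\omega^2=\epsilon^2s^2\Omega(p)^2
&&\text{if $\textstyle\sum\omega_mp^m$ converges for $|p|<1$.}\label{contO}
\end{align}

For every $h<0$, the image of $|p|<1$ contains the disc $\re(1/s)>1$. Hence no such $h$ can avoid a
singularity in that disc. This suggests a control parameter that makes the image thin. For $\beta>0$
consider
\begin{equation}\label{new}
\Omega^2\phi''+\big[(1-\rho p)^{-\beta}-1\big]\,\Omega f(A\phi)\phi'+\phi=0,
\qquad \rho=1-(1+\epsilon)^{-1/\beta},
\end{equation}
with the same side conditions and initial approximations. The bracket is $0$ at $p=0$ and $\epsilon$
at $p=1$. This is a conformal re-expansion of the Lindstedt series, a classical device
\cite{vandyke} that was used with other maps in \cite{ag,dga}. If $a(\mu)=\sum a^{(n)}\mu^n$, its
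coefficients are
\[
a_m=\frac{\rho^m}{m!}\sum_{n=1}^m a^{(n)}\sum_{j=1}^n(-1)^{n-j}\binom nj\,
j\beta(j\beta+1)\cdots(j\beta+m-1),\qquad m\ge1,
\]
and likewise for $\omega_m$ and $u_m$.

\begin{theorem}\label{thgen}
Suppose that the cycle born at $a_0$ persists as a hyperbolic cycle, stable or unstable, for
$0<\mu\le\epsilon$. Then, for all sufficiently small $\beta$, the three series of (\ref{new})
converge geometrically at $p=1$ to $u$, $a$ and $\omega$, uniformly in $\tau$.
\end{theorem}

\begin{proof}
Apply Poincar\'e's theorem at $\mu=0$, and the implicit function theorem to the return map for
$\mu>0$. It follows that $(u,a,\omega)$ is holomorphic in $\lambda=\log(1+\mu)$ on a rectangle
$-\ell<\re\lambda<\ln(1+\epsilon)+\ell$, $|\im\lambda|<\ell$. In (\ref{new}) we have
$\lambda=-\beta\log(1-\rho p)$. If $\beta<2\ell/\pi$, this lies in the rectangle whenever
$\rho|p|<1-e^{-\ell/\beta}(1-\rho)$. That is a disc in $p$ of radius greater than $1$.
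\end{proof}

\section{Complex continuation applied to the van der Pol equation}

In this section $f=x^2-1$ and $\delta=1/\nu$. We put
\[
F=\frac{x^3}3-x,\qquad q=\frac fx,\qquad \Lambda(x)=\int_1^x\frac{f(t)^2}{t}\,dt,
\]
\[
\Lambda_0=\Lambda(2)=\frac34+\ln2,\qquad S_0=\int_1^2q\,dx=\frac32-\ln2 .
\]
The largest zero of the Airy function $\Ai$ is $-\alpha=-2.338\ldots$, and $W_0$ is the principal
branch of the Lambert function \cite{corless}. Powers of $\nu$ and $\delta$ are principal.

With $w=-\dot x/\mu$, the orbits satisfy
\begin{equation}\label{abel}
\frac{dw}{dx}=f-\frac{\delta x}{w}.
\end{equation}
The orbit from $(x,w)=(a,0)$ passes through $w>0$ and reaches a point $(-P,0)$ after a time $\mu S$,
where $S=\delta\int_{-P}^a dx/w$. By symmetry, the limit cycle is given by
\begin{equation}\label{fix}
P(a,\nu)=a,\qquad \omega^2=\frac{\pi^2}{\nu S^2}.
\end{equation}
On $[1,a]$ use $\delta/w=(f-dw/dx)/x$ and integrate by parts. On $[-P,1]$ use
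$\delta/w=\delta(1-x)/w+f-dw/dx$. This gives the exact formula
\begin{equation}\label{S}
S=\int_1^aq\,dx+F(P)-\frac23+E,\qquad
E=\delta\int_{-P}^1\frac{1-x}{w}\,dx-\int_1^a\frac{w}{x^2}\,dx .
\end{equation}

We divide the orbit into a slow arc, a fold region, a jump and a landing, as Dorodnitsyn
\cite{dorod} did for real $\nu$. We must also keep a term that is exponentially small for real
$\nu$, because it matters near the imaginary axis. Let
\[
\Delta=\{|\nu|>R,\ |\arg\nu|<2\pi/3\},\qquad
\mathcal D=\{(a,\nu):\ \nu\in\Delta,\ |a-2|<|\delta|^{2/3},\ |e^{-\nu\Lambda(a)}|<|\nu|^{3/4}\}.
\]

\begin{proposition}\label{map}
For large $R$, the functions $P$ and $E$ extend holomorphically from the real points of $\mathcal D$
to $\mathcal D$. There are a constant $C_0>0$ and functions $a_*,E_*$, holomorphic in $\Delta$ and
real for real $\nu$, such that, uniformly as $\nu\to\infty$,
\begin{align}
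a_*&=2+\big(\tfrac\alpha3+o(1)\big)\delta^{2/3}, &
P&=a_*-(C_0+o(1))\,\delta^{5/3}e^{-\nu\Lambda(a)},\label{P}\\
E_*&=O(|\delta|\ln|\nu|), &
E&=E_*+O\big(|\delta|^{5/3}+|\delta|^{1/3}|P-a_*|\big).\label{E}
\end{align}
Moreover, $\nu E_*\to+\infty$ along the positive axis.
\end{proposition}

\begin{proof}
\emph{Step 1: variables on the slow arc.} With $\xi=x^2-1$ we have
\[
\Lambda=\frac{\xi^3}2\int_0^1\frac{t^2\,dt}{1+t\xi},\qquad
\frac{d\Lambda}{d\xi}=\frac{\xi^2}{2(1+\xi)} .
\]
If $\theta=\arg\xi\in(-\pi,\pi)$, the argument of the integrand lies between $0$ and $-\theta$.
Hence $\arg\Lambda$ lies between $2\theta$ and $3\theta$, and
$|\Lambda|\asymp|\xi|^3/(1+|\xi|)$ for $|\theta|\le3\pi/4$. These bounds let us continue the inverse
function $\xi(\Lambda)$ from the positive axis along every path in the sector
$|\arg\Lambda|<3\pi/2$ of the logarithmic surface. So it is holomorphic there, with
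$|\theta|<3\pi/4$. We take $x=\sqrt{1+\xi}$, which is bounded away from $0$.

We may therefore use $z=\nu\Lambda(x)$ as independent variable on a neighbourhood of
\[
\Sigma=\{K+re^{i\varphi}:\ r\ge0,\ |\varphi|\le3\pi/4\},
\]
where $K$ is a large constant independent of $\nu$. For $V=\nu qw$, Eq.~(\ref{abel}) becomes
\begin{equation}\label{V}
\frac{dV}{dz}=1-\frac1V+gV,\qquad g=\frac{d\log q}{dz}=\frac{\delta(x^2+1)}{f^3}.
\end{equation}
Here $zg=\Lambda(\xi+2)/\xi^3$ is bounded by an absolute constant and tends to $1/3$ as
$\delta z\to0$. We take $K$ so large that $|g|\le1/40$ on $\Sigma$.

Now put $Y=(1-V)e^{V-1}$, with inverse $V=1+W_0(-Y)$ on the disc $|Y|\le1/e$. The series
$-W_0(-Y)=\sum_{n\ge1}n^{n-1}Y^n/n!$ has positive coefficients and sum $1$ at $Y=1/e$. Thus
$|V-1|\le e|Y|$. Equation (\ref{V}) reads
\begin{equation}\label{Y}
\frac{dY}{dz}=Y-gH(Y),\qquad H=V^2e^{V-1},\qquad \frac{dH}{dY}=-(2+V).
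\end{equation}
In particular $|dH/dY|\le4$ and $|H|\le3$ on the disc.

\emph{Step 2: a reference solution.} The equation
\[
Y_*(z)=\int_0^\infty e^{-t}g(z+t)H(Y_*(z+t))\,dt
\]
is a contraction on functions bounded by $1/10$ on $\Sigma$. Its fixed point solves (\ref{Y}) and is
holomorphic in $z$ and $\nu$. It is $O(1/z)$, since $|z+t|\ge|z|/\sqrt2$. Apply dominated
convergence to the iterates. As $\nu\to\infty$, $Y_*(z)$ tends to the fixed point for $g=1/(3z)$,
which is real for real $z$. A star will mark quantities belonging to the solution $Y_*$, and
$\tilde w=w-w_*$.

\emph{Step 3: the orbit from $(a,0)$.} Let $(a,\nu)\in\mathcal D$ and $z_a=\nu\Lambda(a)$. Let
$\Gamma$ run from $z_a$ horizontally to the left as far as $\partial\Sigma$, and then along
$\partial\Sigma$ to $K$. At the initial point $V=0$ and $Y=1/e$. There the equation for $z$ as a
function of $V$ is regular, and $z=z_a-V^2/2+O(V^3)$. We take the branch with $\re V>0$, which enters
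$|Y|<1/e$. On the horizontal part $z=z_a-t$ we have $d|Y|/dt\le-|Y|+3|g|$, so $Y$ stays in the open
disc.

As long as $Y$ stays in the disc, $D=Y-Y_*$ satisfies $|D|<1/2$ and
\begin{equation}\label{D}
\frac{dD}{dz}=\big[1+g(2+\bar V)\big]D,
\end{equation}
where $\bar V$ is the mean of $V$ over the segment $[Y_*,Y]$. So $|D|$ decreases on the horizontal
part and increases on the boundary part, in both cases at an exponential rate of at least $1/2$.
Hence $\int|D||dz|\le2$. Since $|Y_*|\le1/10$ and $V$ is bounded on the disc, both $V-V_*$ and
$\bar V-V_*$ are $O(D)$. Also $V_*-1=O(1/z)$. Integrating (\ref{D}), we obtain
\begin{equation}\label{Dsol}
D(z)=D(z_a)\,e^{z-z_a}\Big(\frac{q(x)}{q(a)}\Big)^3e^{I(z)},\qquad
I(z)=\int_{z_a}^zg(\bar V-1)\,dz=O(1).
\end{equation}
On the boundary part $|e^zq^3|$ increases towards $z=K$, where $q^3\sim6K\delta$. Therefore
$D=O(\delta e^{-z_a})=O(|\delta|^{1/4})$ on that part. So $Y$ cannot leave the disc, and
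(\ref{Dsol}) holds on all of $\Gamma$. The exponential rates and $|z_a|\asymp|\nu|$ also give
\begin{equation}\label{gD}
\int_\Gamma|gD|\,|dz|=O(|\delta|+|D(K)|)=o(1).
\end{equation}
By (\ref{gD}) and Cauchy's theorem, $I(K)=-\int_K^\infty g(V_*-1)\,dz+o(1)$. This has a real limit by
Step 2. Since $D(z_a)\to1/e$ and $dV/dY<0$ for real $Y$, we conclude that at $z=K$
\begin{equation}\label{wK}
\tilde w=\frac{\delta(V-V_*)}q=-(c_1+o(1))\,\delta^{5/3}e^{-z_a},\qquad c_1>0 .
\end{equation}
Call this value $\tilde w_K$. Its size is $|\tilde w_K|\asymp|\delta^{2/3}D(K)|=o(|\delta|^{2/3})$.

\emph{Step 4: the fold.} With $x=1+\delta^{1/3}X$ and $w=\delta^{2/3}U$, Eq.~(\ref{abel}) is
\[
\frac{dU}{dX}=2X-\frac1U+\delta^{1/3}\Big(X^2-\frac XU\Big).
\]
For $\delta=0$ it has the solution
\[
X=-\frac{\Ai'(\eta)}{\Ai(\eta)},\qquad
U_0=X^2-\eta=\frac{dX}{d\eta}=\frac1{\Ai(\eta)^2}\int_\eta^\infty\Ai(t)^2\,dt,\qquad\eta>-\alpha .
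\]
Thus $U_0(X)>0$ on the real line, $U_0-X^2\to\alpha$ as $X\to-\infty$, and $2XU_0\to1$ as
$X\to+\infty$. In the variables $z=4X^3/3$ and $V=2XU$, the limit equation is (\ref{V}) with
$g=1/(3z)$. By (\ref{D}) it has only one solution with $V\to1$ at $+\infty$. Hence at $z=K$ we have
$X\to X_K=(3K/4)^{1/3}$ and $U_*\to U_0(X_K)$.

Fix a large $N$. Continue both solutions to $X_K$, and then along the real $X$-axis to $-N$. By
regular dependence on data and parameters, $U$ and $U_*$ tend to $U_0$ there. Since
\begin{equation}\label{diff}
\frac{d\tilde w}{dx}=\frac{\delta x}{ww_*}\,\tilde w ,
\end{equation}
the difference $\tilde w$ is multiplied by $\exp\big(-\int_{-N}^{X_K}U_0^{-2}dX\big)+o(1)$. The
exponential has a positive limit as $N\to\infty$.

\emph{Step 5: the jump.} Continue along the segment from $x=1-N\delta^{1/3}$ to $x=-3/2$. On it
$|x-1|$ is comparable to $N|\delta|^{1/3}$ plus arclength, and
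\[
G=F(x)-F(1)=\tfrac13(x-1)^2(x+2)\qquad\text{satisfies}\qquad |G|\ge\tfrac16|x-1|^2 .
\]
For either solution, $r=w-G$ obeys $dr/dx=-\delta x/(G+r)$. Its initial value is
$\delta^{2/3}(U_0(-N)-N^2+o(1))$. While $|r|\le(\alpha+1)|\delta|^{2/3}$, we have $|r|\le|G|/2$, so
the variation of $r$ is $O(|\delta|^{2/3}/N)$. For large $N$ the bound on $r$ therefore persists on
the whole segment. The integral of the coefficient in (\ref{diff}) is then $O(N^{-3})$. The values
at $x=-3/2$ do not depend on $N$, because changing $N$ deforms the path through paths of the same
kind. Letting first $\nu\to\infty$ and then $N\to\infty$, we find at $x=-3/2$
\begin{equation}\label{end}
r_*=(\alpha+o(1))\delta^{2/3},\qquad \tilde w=(c_2+o(1))\tilde w_K,\qquad c_2>0 .
\end{equation}
From now on $N$ is fixed. Note that $\tilde w=O(\tilde w_K)$ throughout Steps 4 and 5.

\emph{Step 6: the landing.} At $x=-3/2$ we have $w=25/24+o(1)$. Take $w$ as independent variable on
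the segment from this value to $0$. The function $y=F(x)-w$ starts at $-2/3-r$ and satisfies
\[
\frac{dy}{dw}=\frac{\delta x}{fw-\delta x},\qquad x=F^{-1}(y+w),
\]
where $x$ lies near $[-2,-3/2]$. Since $|\arg\delta|<2\pi/3$, we have
$|fw-\delta x|\asymp|w|+|\delta|$ while $y$ is near $-2/3$. The right-hand side and its
$y$-derivative are thus $O(|\delta|/(|w|+|\delta|))$, with integral $O(|\delta|\ln|\nu|)$. So $y$
changes by $O(|\delta|\ln|\nu|)$, and $y-y_*$ is multiplied by $1+o(1)$. The difference between the
two initial values of $w$ contributes only $O(\delta\tilde w_K)$. Let $-P$ and $-a_*$ be the values
of $x$ at $w=0$. Then
\[
F(a_*)=\tfrac23+(\alpha+o(1))\delta^{2/3},\qquad F(P)-F(a_*)=(c_2+o(1))\tilde w_K .
\]
As $F(2)=2/3$ and $F'(2)=3$, this and (\ref{wK}) prove (\ref{P}).

All the paths depend continuously on $(a,\nu)$, and along them we have solved regular holomorphic
equations. Hence $P$, $a_*$ and the integrals in (\ref{S}) are holomorphic. For real $(a,\nu)$ the
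paths are real and $w>0$ between the endpoints, so we recover the real orbit.

\emph{Step 7: the remainder $E$.} Define $E_*$ as in (\ref{S}), with $(w,P,a)$ replaced by
$(w_*,a_*,2)$. On $\Gamma$ we have
\[
\frac{w\,dx}{x^2}=\frac{\delta\,gV\,dz}{x^2+1}.
\]
So the slow arc contributes $O(|\delta|\ln|\nu|)$ to $E_*$. By (\ref{gD}) it contributes
$O(|\delta|^2+|\delta|^{1/3}|\tilde w_K|)$ to $E-E_*$. Moving the endpoint from $a$ to $2$ costs
$O(|\delta|^{5/3})$. On the fold and the jump, $|w|$ and $|w_*|$ are comparable to
$|\delta|^{2/3}+|x-1|^2$. These parts contribute $O(|\delta|\ln|\nu|)$ to $E_*$ and
$O(|\delta|^{1/3}|\tilde w_K|)$ to $E-E_*$. The landing contributes
$\delta\int(1-x)\,dw/(fw-\delta x)$. By the bounds of Step 6, this is $O(|\delta|\ln|\nu|)$ and
differs between the two solutions by $O(|\delta\tilde w_K|\ln|\nu|)$. This proves (\ref{E}).

Finally, let $\nu$ be real. The first integrand of $E_*$ is positive, and the landing alone gives at
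least $(1-o(1))\delta\ln\nu$, because $(1-x)/f\ge1-o(1)$ there. On the slow arc $V_*\le2$, so
$w_*/x^2\le\delta/(x-1)$. The second integral is thus at most $\frac13\delta\ln\nu+O(\delta)$.
Therefore $\nu E_*\ge(\frac23-o(1))\ln\nu$.
\end{proof}

We can now solve the fixed point equation in (\ref{fix}).

\begin{theorem}\label{thbranch}
The amplitude and frequency of the van der Pol cycle continue holomorphically from large positive
$\nu$ to all large $\nu$ with $\re\nu\ge0$. There $\omega=\pi/(\sqrt\nu\,S)$ and
\begin{equation}\label{asy}
a=2+\big(\tfrac\alpha3+o(1)\big)\nu^{-2/3},\qquad
S=S_0+\big(\tfrac{3\alpha}2+o(1)\big)\nu^{-2/3}.
\end{equation}
When continued across the imaginary axis, both $a$ and $\omega$ have square-root branch points at
points $\nu_k$ and $\overline{\nu_k}$ for all large integers $k$, where
\begin{equation}\label{nuk}
\nu_k=\frac{2\pi ik}{\Lambda_0}-\frac{3\alpha+o(1)}{2\Lambda_0}
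\Big(\frac{2\pi ik}{\Lambda_0}\Big)^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
Define
\begin{equation}\label{chi}
b=\tfrac92\nu(a-a_*),\qquad
\chi=\nu\Lambda(a_*)+\tfrac23\log\nu-\ln\tfrac{9C_0}2
=\Lambda_0\nu+\big(\tfrac{3\alpha}2+o(1)\big)\nu^{1/3},
\end{equation}
where we used $\Lambda'(2)=9/2$. For large $\chi$ with $|\arg\chi|<3\pi/5$, Rouch\'e's theorem on
$|\nu-\chi/\Lambda_0|<|\chi|^{1/2}$ gives a holomorphic inverse $\nu(\chi)$. By Cauchy's estimate,
$d\nu/d\chi\to1/\Lambda_0$.

Let $|b|<2$ and $\re\chi>-1$, with $|\chi|$ large. Then $\nu\Lambda(a)=\nu\Lambda(a_*)+b+o(1)$, so
$e^{-\nu\Lambda(a)}=O(|\nu|^{2/3})$. Since $\alpha<3$, it follows that $(a,\nu)\in\mathcal D$. By
(\ref{P}), the equation $P=a$ becomes
\begin{equation}\label{lam}
be^b+(1+o(1))\,e^{-\chi}=0 .
\end{equation}
Replace $F(P)$ by $F(a)$ in (\ref{S}), which changes nothing when $P=a$. From (\ref{E}) and
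$q(2)+F'(2)=9/2$ we get
\begin{equation}\label{Sb}
S=S_*+\delta\,(b+o(1)),\qquad
S_*=\int_1^{a_*}q\,dx+F(a_*)-\tfrac23+E_*=S_0+\big(\tfrac{3\alpha}2+o(1)\big)\delta^{2/3}.
\end{equation}
The error terms are holomorphic in $(b,\chi)$ and tend to zero uniformly, so they may be
differentiated by Cauchy's estimate.

Fix $\ell>0$. On $|b|=1$ we have $|be^b|\ge1/e$. So for large $\chi$ with $\re\chi\ge1+\ell$,
Rouch\'e's theorem shows that (\ref{lam}) has exactly one root in $|b|<1$. This root is holomorphic
in $\chi$. It is real for real $\chi$, and then it gives the unique limit cycle. By (\ref{chi}),
$\re\chi\to+\infty$ as $\nu\to\infty$ with $\re\nu\ge0$. This proves the first assertion and
(\ref{asy}).

Next put $\chi=2\pi ik+\zeta$ and let $k\to\infty$. Equation (\ref{lam}) converges locally uniformly
to $be^b+e^{-\zeta}=0$, and our root tends to $W_0(-e^{-\zeta})$ for $\re\zeta>1$. The limit equation
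has a nondegenerate fold at $(b,\zeta)=(-1,1)$: its first $b$-derivative vanishes, while its second
$b$-derivative and its $\zeta$-derivative do not. By the implicit function theorem, (\ref{lam}) has
such a fold at a point $(b_k,\zeta_k)\to(-1,1)$. At $\zeta=1+\ell$ with $\ell$ small, our root is
close to $-1$, so it is one of the two roots that meet at this fold. Thus $b$ has a square-root
branch point at $\zeta_k$. By (\ref{chi}) and (\ref{Sb}), so do $a$, $S$ and $\omega$. Inverting
(\ref{chi}) gives (\ref{nuk}), and the conjugate points follow by reflection.
\end{proof}

Branch points in $\nu$ need not be singularities of the HAM series, since $s_\pm$ generally branch
at the same points. The obstruction we shall use is a critical point of the frequency.

\begin{lemma}\label{crit}
There is a path $\mathcal C$ from a point $\nu^\circ>0$ to a point $\nu_c$, along which $a$ and
$\omega^2$ continue holomorphically and $\re\omega^{-2}>1$, such that
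\[
\frac{d\omega^2}{d\nu}(\nu_c)=0,\qquad \frac{da}{d\nu}(\nu_c)\ne0 .
\]
\end{lemma}

\begin{proof}
Again let $\chi=2\pi ik+\zeta$. On the segment $\im\zeta=\pi$, $0\le\re\zeta\le2$, the limit root
$b=W_0(e^{-\re\zeta})$ lies in $(0,1)$ and is simple. For large $k$, our root of (\ref{lam})
therefore continues from $\zeta=2+\pi i$ to a fixed neighbourhood of this segment. It converges
there to the limit root, which satisfies $db/d\zeta=-b/(1+b)$. By (\ref{Sb}),
$\nu S^2=\nu S_*^2+2S_0b+o(1)$. Cauchy's estimate in $\Delta$ gives $d(\nu S_*^2)/d\nu\to S_0^2$ and
$\nu\,da_*/d\nu\to0$. Hence
\[
\frac{d(\nu S^2)}{d\zeta}\longrightarrow\frac{S_0^2}{\Lambda_0}-\frac{2S_0b}{1+b},\qquad
\nu\frac{da}{d\zeta}\longrightarrow-\frac29\,\frac b{1+b}.
\]
The second limit does not vanish. The first has an isolated zero where
\[
b=\frac{S_0}{2\Lambda_0-S_0}=\frac{3/2-\ln2}{3\ln2}\in\Big(\frac13,\frac12\Big).
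\]
Since $e^{-2}<be^b<1$ for this value, the zero is an interior point of the segment. By Hurwitz's
theorem and (\ref{fix}), for large $k$ there is a nearby point $\chi_c$ with the two required
properties.

Join the positive $\chi$-axis to $2+(2k+1)\pi i$ by a circular arc centred at $0$, and then go
straight to $\chi_c$. On this path $\re\chi>0$ and $|\chi|\ge2\pi k$. From (\ref{chi}) and
(\ref{Sb}),
\[
\frac{\pi^2}{\omega^2}=\nu S^2=\frac{S_0^2}{\Lambda_0}\,\chi
+\Big[\frac{3\alpha S_0}2\Big(2-\frac{S_0}{\Lambda_0}\Big)+o(1)\Big]\nu^{1/3}.
\]
The constant in the bracket is positive, and $|\arg\nu^{1/3}|\le\pi/6+o(1)$. So the real part tends
to $+\infty$ with $k$, uniformly on the path. We fix one large $k$ and take for $\mathcal C$ the
image of this path under $\nu(\chi)$.
\end{proof}

\section{Some examples}

\noindent\textbf{Example 1.} Let $f(x)=x^2-1$, so that $a_0=2$. We first treat the homotopy
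(\ref{zod}).

Integrating the van der Pol equation over a period against $1$ and against $x$ gives
$\oint x\,dt=0$ and $\oint\dot x^2dt=\oint x^2dt$. The cycle is not a sinusoid, so Wirtinger's
inequality gives $\omega<1$ for $\nu>0$. The continuous function $\nu\omega^2/(1-\omega^2)$ tends to
$8$ as $\nu\to0$ and to $\pi^2/S_0^2$ as $\nu\to\infty$. Hence
\[
B=\sup_{\nu>0}\frac{\nu\omega^2}{1-\omega^2}<\infty .
\]

\begin{theorem}\label{thdiv}
For the van der Pol equation, both series $\sum a_mp^m$ and $\sum\omega_mp^m$ of (\ref{zod}) have
radius of convergence less than $1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\epsilon>0$ is arbitrary, and $h>0$ or $h<-2B/(B+\epsilon^2)$;
\item[(b)] $h\ne0$ is arbitrary and $\epsilon>\epsilon_*$, where $\epsilon_*$ is an absolute
constant.
\end{enumerate}
In particular, in these cases both sequences $A_M$ and $\Omega_M$ are unbounded.
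\end{theorem}

\begin{proof}
(a) Follow $s_-$ along the positive $\nu$-axis. The number $\sigma=-s_->0$ satisfies
$\sigma^2+(1-\omega^2)\sigma=\nu\omega^2/\epsilon^2$, so $\sigma\le B/\epsilon^2$. By (\ref{sp}),
$1/p=1+h(1+1/\sigma)$. Thus $|p|<1$ for all $\sigma\in(0,B/\epsilon^2]$.

By (\ref{spm}) and (\ref{fix}), $s_-$ is a holomorphic function of $(S,\delta)$ near $(S_0,0)$, with
$\partial s_-/\partial S\ne0$. So, by (\ref{asy}), $s_-$ tends to a limit
$s_\infty\in[-B/\epsilon^2,0)$ as $\nu\to+\infty$, and $|s_--s_\infty|\asymp\delta^{2/3}$.

If the series for $\Omega$ converged in $|p|<1$, then (\ref{contO}) would make $\omega^2$ a
holomorphic function of $s$ at $s_\infty$. This is impossible, because
$\omega^2\asymp\delta\asymp|s_--s_\infty|^{3/2}$.

If the series for $A$ converged in $|p|<1$, then (\ref{contA}) would make $a$ a holomorphic function
of $(S,\delta)$. So $a-2=c(S-S_0)+O(\delta)$, and (\ref{asy}) forces $c=2/9$. But (\ref{S}) and
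(\ref{E}) give
\[
S-S_0=\tfrac92(a-2)+E_*+O(\delta^{4/3}).
\]
It would follow that $E_*=O(\delta)$, contrary to Proposition \ref{map}.

(b) By (a) we may assume $h<0$. Follow $s_+$ along $(0,\nu^\circ]$ and then along the path
$\mathcal C$ of Lemma \ref{crit}. Let $\epsilon^2>\nu^\circ$. On $(0,\nu^\circ]$, the polynomial
$s^2-(1-\omega^2)s-\nu\omega^2/\epsilon^2$ is negative at $s=0$ and positive at $s=1$. Hence
$0<s_+<1$ there. On a small neighbourhood of $\mathcal C$ we have, uniformly as $\epsilon\to\infty$,
\[
s_+\to1-\omega^2,\qquad \frac1{s_+}-1\to\frac1{\omega^{-2}-1}.
\]
The last limit has positive real part. So for $\epsilon$ larger than some $\epsilon_*$, independent
of $h$, we have $\re(1/s_+)>1$ on $(0,\nu^\circ]$ and on this neighbourhood. By (\ref{sp}), $|p|<1$
there for every $h<0$. After increasing $\epsilon_*$, Hurwitz's theorem gives a point near $\nu_c$
at which $ds_+/d\nu=0$ and $da/d\nu\ne0$. At this point $dp/d\nu=0$ as well.

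If the series for $A$ converged in $|p|<1$, differentiating (\ref{contA}) at this point would give
$da/d\nu=0$. If the series for $\Omega$ did, then (\ref{contO}) would give
\[
\nu=\frac{\epsilon^2s^2\Omega(p)^2}{1-s+s\Omega(p)^2},
\]
with denominator $\omega^2\neq0$. Differentiating at the same point would give $1=0$.
\end{proof}

The choice $h=-(1+\gamma\epsilon^2)^{-1/2}$ suggested in \cite{all} already falls under (a) for large
$\epsilon$, whatever $\gamma>0$ is. Part (b) shows that no other function $h(\epsilon)$ succeeds.
For the homotopy (\ref{new}), in contrast, one value of $\beta$ serves for all $\epsilon$.

\begin{theorem}\label{thunif}
There are absolute constants $\beta_0,C>0$ such that the approximations given by (\ref{new}) for the
van der Pol equation satisfy
\[
|a(\epsilon)-A_M|\le C\rho^{M+1}M^{-4\beta/3},\qquad
|\omega(\epsilon)-\Omega_M|\le C\rho^{M+1}M^{-\beta}
\]
for all $\epsilon>0$, $M\ge1$ and $0<\beta\le\beta_0$. Here $\rho=1-(1+\epsilon)^{-1/\beta}<1$.
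\end{theorem}

\begin{proof}
Let $\lambda=\log(1+\mu)$. As in Theorem \ref{thgen}, $a$ and $\omega$ are holomorphic near every
point of $\lambda\ge0$. Together with Theorem \ref{thbranch}, this shows that they are holomorphic on
a half-strip $\re\lambda>-\ell$, $|\im\lambda|<\ell$, with $0<\ell<1$. On it
\[
a-2=O(e^{-4\re\lambda/3}),\qquad \omega=O(e^{-\re\lambda}).
\]
After halving $\ell$, the same bounds hold for the $\lambda$-derivatives. Put $\beta_0=\ell/4$.

Let $Q(v)$ be $a-2$ or $\omega$ evaluated at $\lambda=-\beta\log(1-v)$, and let $\kappa=4\beta/3$ or
$\kappa=\beta$, respectively. Then $Q$ is holomorphic on the disc $|v|\le2$ slit along $[1,2]$, and
it is bounded independently of $\beta$. On the two sides of the slit at $v=1+t$, the values of
$\lambda$ differ by $2\pi i\beta$. So the jump of $Q$ is $O(\beta t^\kappa)$. We use the boundary of
the slit disc as contour, as in singularity analysis \cite{fo}. The truncation error is
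\[
\frac1{2\pi i}\oint Q(v)\Big(\frac\rho v\Big)^{M+1}\frac{dv}{v-\rho}.
\]
The circle contributes $O(\rho^{M+1}2^{-M})$. On the slit $|v-\rho|\ge t$ and $1+t\ge e^{t/2}$. Its
contribution is therefore at most a constant times
\[
\rho^{M+1}\beta\int_0^\infty t^{\kappa-1}e^{-Mt/2}\,dt
=\rho^{M+1}\,\beta\,\Gamma(\kappa)\,(2/M)^\kappa .
\]
Here $\Gamma$ is Euler's function, and $\beta\Gamma(\kappa)$ is bounded for $0<\beta\le\beta_0$.
\end{proof}

The value of $\beta_0$ is not needed to obtain convergence. With $\beta=(\ln M)^{-1/2}$ at order
$M\ge2$, we get a sequence of explicit formulas with no free constants, and
\[
\sup_{\epsilon>0}|a(\epsilon)-A_M|=O\big(e^{-\frac43\sqrt{\ln M}}\big),\qquad
\sup_{\epsilon>0}|\omega(\epsilon)-\Omega_M|=O\big(e^{-\sqrt{\ln M}}\big).
\]
The proof also applies to $(1+\mu)\omega-\pi/S_0=O(e^{-\re\lambda})$. Expanding $(1+\mu)\omega$ in
powers of $p$ and dividing the partial sum by $1+\epsilon$ thus gives the frequency with a
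\emph{relative} error $O(M^{-\beta})$, uniformly in $\epsilon$.

\medskip
\noindent\textbf{Example 2.} The second equation of \cite{all} has $f(x)=5x^4-9x^2+1$. Here
$\mathcal M(a)=(5a^4-18a^2+8)/8$, with simple zeros at $a_0^2=(9\pm\sqrt{41})/5$. For both cycles,
Proposition \ref{exact} proves that the series of \cite{all} converge when $-2<h<0$ and $\epsilon$ is
small. Theorem \ref{thgen} gives convergent series for the amplitude, frequency and shape of each
cycle for as long as it persists and remains hyperbolic. We do not claim Theorems
\ref{thbranch}--\ref{thunif} for this equation.

\section{Conclusions}

The standard homotopy for the Li\'enard equation is the Li\'enard family itself with a
reparametrized damping, and $h$ acts on it only through a M\"obius map. For the van der Pol
oscillator with large $\epsilon$, a complex critical point of the frequency obstructs convergence
for every negative $h$, and positive $h$ fails for all $\epsilon$. The series of \cite{all} are
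therefore not valid for arbitrary $\epsilon$. This does not contradict the accuracy of their
low-order sums, and it says nothing about their Pad\'e approximants or about other auxiliary
operators.

The homotopy (\ref{new}) removes the obstruction. It converges to the amplitude and the frequency
uniformly from the harmonic limit to the relaxation limit. Our proofs do not give numerical values
for $\epsilon_*$, $\beta_0$ or $C$. It also remains open whether $a$ and $\omega$ are holomorphic in
the whole half-plane $\re\epsilon^2>0$; Theorem \ref{thbranch} reduces this question to a bounded
region.

\end{document}
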